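# Anchored planar algebras over an arbitrary braided category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques, Penneys and Tener proved that anchored planar algebras in a braided pivotal category $\mathcal V$ are equivalent to pivotal module tensor categories over $\mathcal V$ that have a symmetrically self-dual generator and whose action functor has a right adjoint. We prove a classification that needs no duals in $\mathcal V$, no pivotal structure, no adjoint, and no restriction on the number or self-duality of the generators. A single condition, a projection formula, takes the place of these hypotheses. For Cauchy complete $\mathcal V$, this condition can be dropped if and only if $\mathcal V$ is rigid. We deduce the four generalisations that Henriques, Penneys and Tener stated without proof, and a unitary classification that needs no adjoint.

## 1. Introduction

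### Previous results

Planar algebras [Jo] correspond to pivotal categories with a generator [Gh, Ya]. Over a braided base the basic result is the following.

> **Theorem** [HPT2, Theorem 3.6]. Let $\mathcal V$ be a braided pivotal (in particular rigid) category with direct sums and split idempotents. Anchored planar algebras in $\mathcal V$ are equivalent to pivotal module tensor categories over $\mathcal V$ that have a symmetrically self-dual generator and whose action functor has a right adjoint.

Oriented, disoriented, coloured and coloured oriented versions are stated without proof in [HPT2, §3.2.1]. A unitary version is proved in [HPT3], again for rigid $\mathcal V$ and box objects in $\mathcal V$. Hungar [Hu] interprets the fusion case in a 3-category. Over vector spaces, non-pivotal planar calculi appear in [Bu, Ya].

Two lines of work not involving tangles are also relevant. First, monoidal categories enriched in a braided category are classified by central functors in [MP, MPP, De]. For closed $\mathcal V$, [MPP] constructs a tensored completion, decides when a category equals its completion, and characterises rigidity of $\mathcal V$ by a similar condition. Second, [FLP] shows that a monoidal adjunction with essentially surjective left adjoint that satisfies the projection formula is the Kleisli adjunction of a commutative central monoid.

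### What is new

The precise statements are in §2.5.

* **Theorem A** classifies anchored planar algebras over *every* braided monoidal category $\mathcal V$, for every system of dualizable generators. Box objects may be presheaves on $\mathcal V$, which removes the need for an adjoint.
* **Theorem B** shows that the projection formula in Theorem A cannot be omitted for any Cauchy complete non-rigid $\mathcal V$.
* **Theorem C** recovers the theorem of [HPT2], proves its four proposed variants, and removes the adjoint hypothesis from all five. It also gives a version without pivotal structures.
* **Theorem D** is a unitary classification without the adjoint hypothesis.

The adjoint hypothesis is a real restriction even for rigid $\mathcal V$. For example, restriction from $\mathrm{Rep}(SU(2))$ to $\mathrm{Rep}(U(1))$ has no right adjoint, because infinitely many irreducibles have a $U(1)$-invariant vector. The theorem of [HPT2] cannot be applied to the presheaf category instead, since that category is not rigid.

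The method is to cut a tangle along a line through its input discs. This expresses the anchored planar operad as a coend, in which anchor lines never bend, so duals in $\mathcal V$ are never needed. Coends of this shape occur in [PS, EHR]. The category built in §5 follows the constructions of [HPT2, §6] and [MPP]. The use of presheaves with an involution in §10 follows [JP]. We do not use the classification theorems of [HPT2] or [HPT3].

## 2. Definitions and statements

Categories are linear over a commutative ring $\mathbb K$ and small relative to a suitable universe. Monoidal functors are strong. We suppress associators and the structure maps of monoidal functors unless they matter. Juxtaposition means tensor product for objects and composition for morphisms. *Cauchy complete* means having finite direct sums and split idempotents. A dual of $x$ comes with $\mathrm{ev}_x:x^*x\to\mathbf 1$ and $\mathrm{coev}_x:\mathbf 1\to xx^*$.

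### 2.1 The base

Let $\mathcal V$ be a braided monoidal category, taken to be strict, with braiding $\beta$. A *twist* is a natural automorphism $\theta$ of the identity with $\theta_{ab}=\beta_{b,a}\beta_{a,b}(\theta_a\otimes\theta_b)$.

Let $\widehat{\mathcal V}$ be the category of linear presheaves with Day convolution [Da]. It is braided, it contains $\mathcal V$ as a full braided subcategory, and a twist on $\mathcal V$ extends to it. We identify $\xi\in P(a)$ with a morphism $a\to P$. We use two standard facts.

**(P1)** Morphisms $Z:P_1\cdots P_r\to P$ are the same as natural multilinear maps $P_1(a_1)\times\dots\times P_r(a_r)\to P(a_1\cdots a_r)$, via $Z(\xi_1,\dots,\xi_r)=Z\circ(\xi_1\otimes\dots\otimes\xi_r)$.

**(P2)** $\widehat{\mathcal V}(a,bP)\cong\int^c\mathcal V(a,bc)\otimes P(c)$, where $k\otimes\xi$ corresponds to $(1_b\otimes\xi)k$.

### 2.2 The strands

Let $\mathcal T$ be a monoidal category in which every object has a dual. Passing to words in its objects, we assume that $\mathcal T$ is strict, that $\mathbf 1^*=\mathbf 1$, and that $(uw)^*=w^*u^*$ with nested evaluations and coevaluations. The main examples are as follows.

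* Let $\Gamma$ be a set with an involution $x\mapsto x^*$. The objects of $\mathcal T_\Gamma$ are words in $\Gamma$. Its morphisms are linear combinations of isotopy classes of crossingless diagrams in a rectangle, with closed loops retained. Each oriented strand has a label in $\Gamma$, and reversing the orientation replaces $x$ by $x^*$. Thus fixed points of the involution are unoriented colours and free orbits are oriented colours.
* The category $\mathcal T^-$ consists of the disoriented diagrams of [HPT2, §3.2.1]. Strands are oriented, except for finitely many orientation-reversing marks, each carrying a flag that points along the strand. Reversing a flag multiplies a diagram by $-1$, and adjacent marks with opposite flags cancel.
* The category $\mathcal T_{\rm rig}$ is the free rigid category on one object. It is generated by objects $x_n$ ($n\in\mathbb Z$) and dualities $x_n^*=x_{n+1}$.

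The categories $\mathcal T_\Gamma$ and $\mathcal T^-$ are pivotal, with $\varphi_w:w\to w^{**}$ the identity.

### 2.3 Anchored planar algebras

For objects $w_1,\dots,w_r,w$ of $\mathcal T$, put
$$
\mathcal O_{\mathcal T}(w_1,\dots,w_r;w)=\int^{u_0,\dots,u_r}\mathcal T(u_0w_1u_1\cdots w_ru_r,\,w)\otimes\mathcal T(\mathbf 1,\,u_0\cdots u_r).
$$
This module is spanned by *tangles* $[U,D]$. We call $u_0,\dots,u_r$ the *gaps*. The relations are bilinearity and *sliding*: for $g_i:u_i\to u_i'$,
$$
[U(g_0\otimes1\otimes g_1\otimes\dots\otimes1\otimes g_r),\,D]=[U,\,(g_0\otimes\dots\otimes g_r)D].\tag{1}
$$
Composition is defined by
$$
[U,D]\circ_i[U',D']=[U(1\otimes U'\otimes1),\ (1_{u_0\cdots u_{i-1}}\otimes D'\otimes1_{u_i\cdots u_r})D].\tag{2}
$$
The new gaps are $\dots,u_{i-1}u_0',u_1',\dots,u_s'u_i,\dots$. If $s=0$, there is the single merged gap $u_{i-1}u_0'u_i$. By the interchange law in $\mathcal T$, formula (2) respects (1) and defines a non-symmetric coloured operad.

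We use the following tangles.

| tangle | type | $[U,D]$ | gaps |
|---|---|---|---|
| $\langle g\rangle$, for $g:w_1\cdots w_r\to w$ | $(w_1,\dots,w_r;w)$ | $[g,1_{\mathbf 1}]$ | all $\mathbf 1$ |
| $\omega_t$ | $(y;tyt^*)$ | $[1,\mathrm{coev}_t]$ | $t,t^*$ |
| $p_{w,y,u}$ | $(wu^*,y;wyu^*)$ | $[1_w\otimes\mathrm{ev}_u\otimes1_{yu^*},\mathrm{coev}_u]$ | $\mathbf 1,u,u^*$ |
| $q_{w,y,u}$ | $(y,wu^*;wyu^*)$ | $[1_{wy}\otimes\mathrm{ev}_w\otimes1_{u^*},\mathrm{coev}_w]$ | $w,w^*,\mathbf 1$ |
| $\rho_w$, for pivotal $\mathcal T$ | $(w;w)$ | $[1_w\otimes\mathrm{ev}_{w^*}(\varphi_w\otimes1),\mathrm{coev}_w]$ | $w,w^*$ |

The identity tangle is the unary $\langle1_w\rangle$. Write $\eta$ for the nullary $\langle1_{\mathbf 1}\rangle$ and $\mu$ for the binary $\langle1_{uw}\rangle$.

**Definition.** A *$\mathcal T$-anchored planar algebra* in a braided category $\mathcal W$ consists of objects $P(w)$ and linear maps
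$$Z:\mathcal O_{\mathcal T}(w_1,\dots,w_r;w)\to\mathcal W(P(w_1)\cdots P(w_r),P(w))$$
that preserve identities and composition and satisfy
$$
Z(q_{w,y,u})=Z(p_{w,y,u})\,\beta_{P(y),P(wu^*)}.\tag{3}
$$
Morphisms are families $P(w)\to P'(w)$ commuting with all tangles. This gives a category $\mathsf{APA}_{\mathcal T}(\mathcal W)$. If $\mathcal W$ has a twist and $\mathcal T$ is pivotal, we call $P$ *balanced* when $Z(\rho_w)=\theta_{P(w)}$ for all $w$.

### 2.4 Module tensor categories

An object of $\mathsf{Mod}_{\mathcal T}(\mathcal V)$ is a Cauchy complete monoidal category $\mathcal M$ with a braided functor $\mathcal V\to\mathcal Z(\mathcal M)$ and a monoidal functor $F:\mathcal T\to\mathcal M$. The first datum amounts to a monoidal functor $\Phi:\mathcal V\to\mathcal M$ and isomorphisms $e_{a,x}:\Phi a\otimes x\to x\otimes\Phi a$, natural in both variables, with
$$
e_{a,xy}=(1\otimes e_{a,y})(e_{a,x}\otimes1),\qquad e_{ab,x}=(e_{a,x}\otimes1)(1\otimes e_{b,x}),\qquad e_{a,\Phi b}=\Phi\beta_{a,b}.\tag{4}
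$$

A morphism $\mathcal M\to\mathcal M'$ is a monoidal functor $G$ with monoidal isomorphisms $\gamma:\Phi'\cong G\Phi$ and $\delta:F'\cong GF$, such that $\gamma$ intertwines $e'_{a,Gx}$ and $G(e_{a,x})$. Morphisms are taken up to monoidal natural isomorphism compatible with $\gamma$ and $\delta$.

Inside $\mathcal M$ we usually omit $\Phi$ and $F$. The letters $a,b,c,d$ denote objects of $\mathcal V$, and $s,t,u,w,y$ denote objects of $\mathcal T$.

We say that $\mathcal M$ is *generated* if every object is a summand of a finite sum of objects $aw$.

We say that $\mathcal M$ satisfies the *projection formula* if all the maps
$$
\pi:\int^c\mathcal V(a,bc)\otimes\mathcal M(c,w)\to\mathcal M(a,bw),\qquad k\otimes\xi\mapsto(1_b\otimes\xi)k,\tag{5}
$$
are bijective. If $\Phi$ has a right adjoint $\mathrm{Tr}$, this says that $b\otimes\mathrm{Tr}(w)\to\mathrm{Tr}(bw)$ is invertible.

If $\mathcal V$ has a twist and $\mathcal T$ is pivotal, we say that $\mathcal M$ is *balanced* if every $\xi:a\to w$ satisfies
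$$
\mathrm{ev}_{w^*}(\varphi_w\xi\otimes1_{w^*})=\mathrm{ev}_w(1_{w^*}\otimes\xi\theta_a)\,e_{a,w^*}.\tag{6}
$$
This replaces pivotality, which has no meaning when $\mathcal M$ is not rigid. Proposition 8 shows that the two notions agree when $\mathcal V$ is pivotal.

### 2.5 Results

**Theorem A.** Let $\mathcal V$ be any braided monoidal category and let $\mathcal T$ be as in §2.2.

1. The formula $\Lambda\mathcal M(w)=\mathcal M(\Phi(-),Fw)$ defines a functor $\Lambda:\mathsf{Mod}_{\mathcal T}(\mathcal V)\to\mathsf{APA}_{\mathcal T}(\widehat{\mathcal V})$. It has a fully faithful left adjoint $\Delta$, and these functors give an equivalence
$$
\mathsf{APA}_{\mathcal T}(\widehat{\mathcal V})\ \simeq\ \{\text{generated }\mathcal M\text{ satisfying the projection formula}\}.
$$
2. If $\mathcal V$ has a twist and $\mathcal T$ is pivotal, then balanced algebras correspond to balanced categories.
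3. If $\mathcal V$ is Cauchy complete, then algebras in $\mathcal V$ correspond to those $\mathcal M$ for which $\Phi$ has a right adjoint.

**Theorem B.** If $\mathcal V$ is rigid, the projection formula always holds. Conversely, suppose $\mathcal V$ is Cauchy complete and not rigid, and let $\mathcal T=\mathcal T_\Gamma$. Then there are two non-isomorphic generated objects of $\mathsf{Mod}_{\mathcal T}(\mathcal V)$ with isomorphic anchored planar algebras. Their box objects lie in $\mathcal V$, and both are balanced for any twist on $\mathcal V$.

**Theorem C.**

1. For $\mathcal T=\mathcal T_\Gamma$ or $\mathcal T^-$, balanced $\mathcal T$-anchored planar algebras are exactly the anchored planar algebras defined by geometric tangles in [HPT2, Definition 2.7 and §3.2.1]. (Those definitions make sense in any braided category with a twist.)
2. Let $\mathcal V$ be braided pivotal and Cauchy complete. For each row of the table below, anchored planar algebras in $\widehat{\mathcal V}$ are equivalent to *all* Cauchy complete pivotal module tensor categories over $\mathcal V$ with the indicated generators. Algebras in $\mathcal V$ correspond to categories whose action functor has a right adjoint.

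| strands | generators |
|---|---|
| unoriented | one symmetrically self-dual object |
| oriented | one object |
| disoriented | one antisymmetrically self-dual object |
| coloured | a family of symmetrically self-dual objects |
| coloured oriented | a family of objects |

3. Let $\mathcal V$ be rigid and braided. Then $\mathsf{APA}_{\mathcal T_{\rm rig}}(\widehat{\mathcal V})$ is equivalent to the category of Cauchy complete rigid module tensor categories generated by a chosen object and its iterated duals.

**Theorem D.** Let $\mathcal V$ be a braided unitary tensor category with a unitary dual functor, and let $\mathcal T=\mathcal T_\Gamma$. Unitary anchored planar algebras in $\widehat{\mathcal V}$ are equivalent to generated unitary pivotal module tensor categories with a faithful state. No adjoint of $\Phi$ is assumed.

The terms in Theorem D are defined in §10.

## 3. Calculations in the operad

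By (2), the tangles $\langle g\rangle$ compose by substitution of morphisms of $\mathcal T$.

**Lemma 1.** Every tangle is a composite of $\eta$, $\mu$, unary tangles $\langle g\rangle$, and tangles $\omega_t$.

*Proof.* Every $\langle g\rangle$ is a unary one composed with copies of $\mu$ or with $\eta$. If $r=0$, then $[U,D]=\langle UD\rangle$.

For $r\ge1$, put $t_i=u_0\cdots u_{i-1}$ and $g_0=1_{u_0}$. Put
$$
g_i=\mathrm{ev}_{t_i}\otimes1_{u_i}:t_i^*t_{i+1}\to u_i\quad(0<i<r),\qquad g_r=(\mathrm{ev}_{t_r}\otimes1_{u_r})(1\otimes D):t_r^*\to u_r.
$$
Applying the zigzag identities for $t_1,\dots,t_r$ in turn gives
$$D=(g_0\otimes\dots\otimes g_r)(\mathrm{coev}_{t_1}\otimes\dots\otimes\mathrm{coev}_{t_r}).$$
By (1), $[U,D]=[U',\mathrm{coev}_{t_1}\otimes\dots\otimes\mathrm{coev}_{t_r}]$ for some $U'$. This is $\langle U'\rangle$ with $\omega_{t_i}$ inserted in the $i$th input. ∎

For an algebra $P$ over $\mathcal O_{\mathcal T}$, put $E(u,w)=P(wu^*)$ and define
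$$
\begin{aligned}
I(g)&=Z\langle(g\otimes1)\mathrm{coev}_u\rangle&&:\ \mathbf 1\to E(u,w)\qquad(g:u\to w),\\
C&=Z\langle1_y\otimes\mathrm{ev}_w\otimes1_{u^*}\rangle&&:\ E(w,y)E(u,w)\to E(u,y),\\
R_t&=Z\langle1_w\otimes\mathrm{coev}_t\otimes1_{u^*}\rangle&&:\ E(u,w)\to E(ut,wt),\\
L_t&=Z(\omega_t)&&:\ E(u,w)\to E(tu,tw).
\end{aligned}
$$

**Lemma 2.** The following identities hold, without assuming (3).

* **(a)** $C$ is associative, $C(I(g)\otimes1)=Z\langle g\otimes1\rangle$, and $C(1\otimes I(1))=1$. In particular $C(I(g)\otimes I(g'))=I(gg')$.
* **(b)** $R_tC=C(R_t\otimes R_t)$, $L_tC=C(L_t\otimes L_t)$, $R_tI(g)=I(g\otimes1_t)$, and $L_tI(g)=I(1_t\otimes g)$.
* **(c)** $R_{\mathbf 1}=L_{\mathbf 1}=1$, $R_sR_t=R_{ts}$, $L_sL_t=L_{st}$, and $L_sR_t=R_tL_s$.
* **(d)** $C(R_t\otimes L_u)=Z(p_{w,ts^*,u})$ on $E(u,w)E(s,t)$, and $C(L_w\otimes R_s)=Z(q_{w,ts^*,u})$ on $E(s,t)E(u,w)$.

*Proof.* The statements without $L$ involve only tangles $\langle g\rangle$. They follow from the zigzag identities and the nesting of dualities. The formulas for $L_tI(g)$ and $L_sL_t$ follow from (2) and nesting. Both $L_sR_t$ and $R_tL_s$ come from the tangle $[1_{sw}\otimes\mathrm{coev}_t\otimes1_{u^*s^*},\mathrm{coev}_s]$.

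The map $C(L_t\otimes L_t)$ comes from
$$[1_{ty}\otimes\mathrm{ev}_{tw}\otimes1_{u^*t^*},\ \mathrm{coev}_t\otimes\mathrm{coev}_t],$$
with gaps $t,t^*t,t^*$. Slide $\mathrm{ev}_t$ through the middle gap and cancel a zigzag. The result is $[1_{ty}\otimes\mathrm{ev}_w\otimes1_{u^*t^*},\mathrm{coev}_t]$, which gives $L_tC$.

In (d), the first composite has gaps $\mathbf 1,u,u^*$ and $D=\mathrm{coev}_u$. Its upper part is
$$(1_{wt}\otimes\mathrm{ev}_{ut}\otimes1_{s^*u^*})(1_w\otimes\mathrm{coev}_t\otimes1)=1_w\otimes\mathrm{ev}_u\otimes1_{ts^*u^*}.$$
The second has gaps $w,w^*,\mathbf 1$ and $D=\mathrm{coev}_w$. Its upper part is
$$(1_{wt}\otimes\mathrm{ev}_{ws}\otimes1_{s^*u^*})(1\otimes\mathrm{coev}_s\otimes1_{u^*})=1_{wts^*}\otimes\mathrm{ev}_w\otimes1_{u^*}.$$
These are the tangles $p$ and $q$. ∎

## 4. From categories to planar algebras

Fix $\mathcal M\in\mathsf{Mod}_{\mathcal T}(\mathcal V)$. Consider the interleavings of a word in objects of $\mathcal V$ with a word in objects of $\mathcal M$. A *shuffle* is a composite of moves $1\otimes e_{a,x}\otimes1$, each taking a letter of the first word to the right past a letter of the second. Shuffles are natural in every letter. By (4), they are compatible with splitting a letter into tensor factors.

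**Lemma 3.** Two shuffles between the same interleavings are equal.

*Proof.* Suppose the first shuffle begins by exchanging $a$ and $x$. The second must exchange them at some stage. Until then neither letter can move, so this exchange commutes with all earlier moves. Bring it to the front and use induction. ∎

For $\xi_i:a_i\to w_i$ in $\mathcal M$, define
$$
Z[U,D](\xi_1,\dots,\xi_r)=U\,(1\otimes\xi_1\otimes1\otimes\dots\otimes\xi_r\otimes1)\,\sigma\,(1_{a_1\cdots a_r}\otimes D),\tag{7}
$$
where $\sigma:a_1\cdots a_ru_0\cdots u_r\to u_0a_1u_1\cdots a_ru_r$ is the shuffle.

**Proposition 4.** Formula (7) makes $\Lambda\mathcal M$ an anchored planar algebra in $\widehat{\mathcal V}$, functorially in $\mathcal M$.

*Proof.* Naturality of $\sigma$ in the $u_i$ shows that (7) respects (1). Naturality in the $a_i$ and (P1) show that it defines a morphism of $\widehat{\mathcal V}$. Identities are clearly preserved.

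For composition, substitute an instance of (7), for the tangle $[U',D']$, in place of $\xi_i$. Then $D'$ appears immediately to the left of $u_i$. Regard it as the morphism $D'\otimes1_{u_i}$ and move it through $\sigma$ by naturality. By Lemma 3, the two shuffles now compose to the shuffle for the tangle (2). So composition is preserved.

To prove (3), use the bijection
$$\mathcal M(a,wu^*)\to\mathcal M(au,w),\qquad \xi\mapsto\xi^\flat=(1_w\otimes\mathrm{ev}_u)(\xi\otimes1_u).$$
From (7) and the zigzag identities,
$$
\begin{gathered}
I(g)^\flat=g,\qquad C(\zeta,\xi)^\flat=\zeta^\flat(1\otimes\xi^\flat),\\
(R_t\xi)^\flat=\xi^\flat\otimes1_t,\qquad(L_t\xi)^\flat=(1_t\otimes\xi^\flat)(e_{a,t}\otimes1_u).
\end{gathered}\tag{8}
$$
Take $\xi:a\to wu^*$ and $\zeta:b\to y$. Apply Lemma 2(d) with $s=\mathbf 1$ and $t=y$. By (8) and naturality of $e$,
$$
\begin{aligned}
Z(p)(\xi,\zeta)^\flat&=(\xi^\flat\otimes\zeta)(1_a\otimes e_{b,u}),\\
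Z(q)(\zeta,\xi)^\flat&=(1_w\otimes\zeta)\,e_{b,w}\,(1_b\otimes\xi^\flat)=(\xi^\flat\otimes\zeta)\,e_{b,au}.
\end{aligned}
$$
Since $e_{b,au}=(1_a\otimes e_{b,u})(\beta_{b,a}\otimes1_u)$, we get $Z(q)(\zeta,\xi)=Z(p)(\xi,\zeta)\beta_{b,a}$. By (P1), this is (3).

Finally, a morphism $(G,\gamma,\delta)$ acts by $\xi\mapsto\delta^{-1}G(\xi)\gamma$. This depends only on its isomorphism class and preserves every ingredient of (7). ∎

**Lemma 5.** Suppose $\mathcal V$ has a twist and $\mathcal T$ is pivotal. Then $\Lambda\mathcal M$ is balanced if and only if $\mathcal M$ is.

*Proof.* Let $x\in\mathcal M$ have a dual and a double dual. For $f:a\to x^{**}$, put
$$\mathrm{rot}(f)=\big(1_x\otimes\mathrm{ev}_{x^*}(f\otimes1)\big)(e_{a,x}\otimes1)(1_a\otimes\mathrm{coev}_x):a\to x.$$
Naturality of $e$ and (4) give
$$(e_{a,x}\otimes1)(1_a\otimes\mathrm{coev}_x)=(1_x\otimes e_{a,x^*}^{-1})(\mathrm{coev}_x\otimes1_a).$$
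Hence $\mathrm{rot}(f)$ is the unique morphism satisfying
$$
\mathrm{ev}_x(1_{x^*}\otimes\mathrm{rot}(f))\,e_{a,x^*}=\mathrm{ev}_{x^*}(f\otimes1_{x^*}).\tag{9}
$$
By (7), $Z(\rho_w)\xi=\mathrm{rot}(\varphi_w\xi)$. The twist of $\widehat{\mathcal V}$ sends $\xi$ to $\xi\theta_a$. By (9), these agree exactly when (6) holds. ∎

## 5. From planar algebras to categories

Let $P\in\mathsf{APA}_{\mathcal T}(\widehat{\mathcal V})$. Define a category $\mathcal M_0$ with objects $(a,u)$ and
$$\mathcal M_0((a,u),(b,w))=\widehat{\mathcal V}(a,\,bE(u,w)).$$
Write $\bullet$ for its composition, given by
$$f'\bullet f=(1\otimes C)(f'\otimes1)f.$$
For $k:a\to b$ and $g:u\to w$, put $J(k,g)=k\otimes I(g)$. By Lemma 2(a), $\mathcal M_0$ is a category with identities $J(1,1)$, and $J$ is a functor. Moreover,
$$
f\bullet J(k,1)=fk,\qquad J(k,g)\bullet f=(k\otimes Z\langle g\otimes1\rangle)f.\tag{10}
$$

**The tensor product.** Put $(a,u)(c,t)=(ac,ut)$. For $f:a\to bE$ with $E=E(u,w)$, define
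$$
(c,t)\triangleright f=(1_{cb}\otimes L_t)(1_c\otimes f),\qquad
f\triangleleft(c,t)=(1_{bc}\otimes R_t)(1_b\otimes\beta_{c,E}^{-1})(f\otimes1_c).
$$
Both operations are functors. This follows from Lemma 2(b) together with, for $\triangleleft$, the hexagon identity
$$\beta^{-1}_{c,E'E}=(\beta^{-1}_{c,E'}\otimes1)(1\otimes\beta^{-1}_{c,E}).$$
By Lemma 2(c) and the other hexagon identity, $(\mathbf 1,\mathbf 1)$ acts trivially and
$$
X\triangleright(Y\triangleright f)=XY\triangleright f,\qquad(f\triangleleft X)\triangleleft Y=f\triangleleft XY,\qquad(X\triangleright f)\triangleleft Y=X\triangleright(f\triangleleft Y).
$$

It remains to check the interchange law. Take $f:(a,u)\to(b,w)$ and $f':(c,s)\to(d,t)$, and put $E=E(u,w)$, $E'=E(s,t)$. Lemma 2(d) and naturality of $\beta$ give
$$
\begin{aligned}
(f\triangleleft(d,t))\bullet((a,u)\triangleright f')&=(1_{bd}\otimes Z(p))(1_b\otimes\beta_{d,E}^{-1}\otimes1_{E'})(f\otimes f'),\\
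((b,w)\triangleright f')\bullet(f\triangleleft(c,s))&=(1_{bd}\otimes Z(q))(1_b\otimes\beta_{dE',E}^{-1})(f\otimes f').
\end{aligned}\tag{11}
$$
Now $\beta^{-1}_{dE',E}=(1_d\otimes\beta_{E',E}^{-1})(\beta_{d,E}^{-1}\otimes1_{E'})$, so the two lines agree by (3). Their common value defines the tensor product of $f$ and $f'$. Thus $\mathcal M_0$ is a strict monoidal category.

**The central functor.** By Lemma 2(b) and naturality of $\beta$, the functor $J$ is strict monoidal. Put
$$\Phi a=(a,\mathbf 1),\qquad Fu=(\mathbf 1,u),\qquad e_{c,(a,u)}=J(\beta_{c,a},1_u).$$
The identities (4) and naturality in $c$ are inherited from $\mathcal V$. For naturality in the second variable, (10) gives
$$
\begin{aligned}
(f\triangleleft\Phi c)\bullet e&=(1_b\otimes\beta^{-1}_{c,E})(f\otimes1_c)\beta_{c,a}
=(1_b\otimes\beta_{c,E}^{-1})\beta_{c,bE}(1_c\otimes f)\\
&=(\beta_{c,b}\otimes1_E)(1_c\otimes f)=e\bullet(\Phi c\triangleright f).
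\end{aligned}
$$
Note that $e_{c,Fu}$ is an identity.

Let $\Delta P$ be the Cauchy completion of $\mathcal M_0$. All this structure extends to it, so $\Delta P\in\mathsf{Mod}_{\mathcal T}(\mathcal V)$.

**Proposition 6.** The identification $P(w)(a)=\mathcal M_0(\Phi a,Fw)$ is an isomorphism $\iota:P\to\Lambda\Delta P$.

*Proof.* By (10), $\iota$ is natural in $a$ and commutes with the unary tangles $\langle g\rangle$. It commutes with $\eta$, because the identity of $(\mathbf 1,\mathbf 1)$ is $Z(\eta)$. It commutes with $\mu$ by the first line of (11), because $p_{w,t,\mathbf 1}=\mu$.

Regard $\xi:a\to P(wu^*)$ as a morphism $\Phi a\to F(wu^*)$. By (10), its mate $\xi^\flat:(a,u)\to(\mathbf 1,w)$ is
$$
Z\langle1_w\otimes\mathrm{ev}_u\otimes1_{u^*}\rangle\,Z\langle1_{wu^*}\otimes\mathrm{coev}_u\rangle\,\xi=\xi.\tag{12}
$$
So $\flat$ does not change the underlying morphism of $\widehat{\mathcal V}$.

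By (8) and $e_{a,Ft}=1$, the action of $\omega_t$ in $\Lambda\Delta P$ therefore sends $\xi\in P(w)(a)$ to $Ft\triangleright\xi=Z(\omega_t)\xi$. Thus $\iota$ commutes with $\omega_t$, and Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem A

**Proposition 7.** For every morphism $h:P\to\Lambda\mathcal M$ there is a unique morphism $G_h:\Delta P\to\mathcal M$ with $\Lambda(G_h)\iota=h$.

*Proof.* Since $\mathcal M$ is Cauchy complete, it suffices to work on $\mathcal M_0$.

*The functor.* By (P2), a morphism $(a,u)\to(b,w)$ is a sum of terms
$$f=(1_b\otimes\xi)k,\qquad k:a\to bc,\quad\xi:c\to E(u,w).$$
Write $\check\xi=h(\xi)^\flat:cu\to w$ and set
$$
G(a,u)=au,\qquad G(f)=(1_b\otimes\check\xi)(k\otimes1_u).\tag{13}
$$
This respects the coend relation in (P2) because $h$ is natural.

If $f'=(1\otimes\xi')k'$, then $f'\bullet f=(1\otimes C(\xi',\xi))(k'\otimes1_c)k$. Since $h$ commutes with $C$ and $I$, the first line of (8) gives
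$$G(f'\bullet f)=G(f')G(f),\qquad GJ(k,g)=k\otimes g.$$

*The monoidal structure.* Put
$$\nu=1_a\otimes e_{d,u}\otimes1_t:\ G((a,u)(d,t))=adut\to audt.$$
This is unital, and it is associative by Lemma 3. We check naturality in each variable.

We have $(d,t)\triangleright f=(1_{db}\otimes L_t\xi)(1_d\otimes k)$. By (8) and (4),
$$
\nu\,G((d,t)\triangleright f)=(1_{dtb}\otimes\check\xi)(1_d\otimes e_{bc,t}\otimes1_u)(1_d\otimes k\otimes1_{tu})=(1_{dt}\otimes Gf)\,\nu.
$$
We also have $f\triangleleft(d,t)=(1_{bd}\otimes R_t\xi)(1_b\otimes\beta^{-1}_{d,c})(k\otimes1_d)$. By (8), naturality of $e$, and (4),
$$
\begin{aligned}
\nu\,G(f\triangleleft(d,t))&=(1_b\otimes\check\xi\otimes1_{dt})(1_b\otimes e_{d,cu}\otimes1_t)(1_b\otimes\beta_{d,c}^{-1}\otimes1_{ut})(k\otimes1_{dut})\\
&=(1_b\otimes\check\xi\otimes1_{dt})(k\otimes e_{d,u}\otimes1_t)=(Gf\otimes1_{dt})\,\nu.
\end{aligned}
$$

So $G$ is monoidal, and $G\Phi=\Phi$ and $GF=F$ as monoidal functors. It respects half-braidings, since $\nu_{\Phi d,(a,u)}=1$ and
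$$\nu\,G(e_{d,(a,u)})=(1_a\otimes e_{d,u})(\beta_{d,a}\otimes1_u)=e_{d,au}.$$
Taking $b=\mathbf 1$ and $u=\mathbf 1$ in (13) gives $\Lambda(G)\iota=h$.

*Uniqueness.* Let $(G',\gamma,\delta)$ also satisfy $\Lambda(G')\iota=h$. Define $\kappa_{(a,u)}:au\to G'(a,u)$ as $\gamma_a\otimes\delta_u$ followed by the structure map of $G'$.

By (10) and (12), the morphism $f$ above equals
$$
J(1_b,1_w\otimes\mathrm{ev}_u)\bullet(\Phi b\triangleright\iota(\xi)\triangleleft Fu)\bullet J(k,1_u).\tag{14}
$$
Under $\gamma$ and $\delta$, the functor $G'$ sends $\Phi k$, $F\mathrm{ev}_u$ and $\iota(\xi)$ to $k$, $\mathrm{ev}_u$ and $h(\xi)$. Hence $\kappa^{-1}G'(f)\kappa$ is given by (13), and $\kappa$ is natural.

In $\mathcal M_0$, the identity map $\Phi a\,\Phi d\,Fu\,Ft\to\Phi a\,Fu\,\Phi d\,Ft$ equals $1\otimes e_{d,Fu}\otimes1$. Since $G'$ respects half-braidings and $\gamma,\delta$ are monoidal, $\kappa$ carries $\nu$ to the structure map of $G'$. So $\kappa$ is a monoidal isomorphism $G\cong G'$ compatible with $\gamma$ and $\delta$. ∎

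**Proof of Theorem A.** By Proposition 7, $\Delta$ is left adjoint to $\Lambda$, with unit $\iota$. By Proposition 6, $\Delta$ is fully faithful. Its essential image therefore consists of those $\mathcal M$ for which the counit $G_{\rm id}:\Delta\Lambda\mathcal M\to\mathcal M$ is an equivalence.

By (13), the counit acts on $\mathcal M_0((a,u),(b,w))$ as the map (5) for the object $wu^*$, followed by the bijection $\mathcal M(a,bwu^*)\cong\mathcal M(au,bw)$. So the counit is fully faithful exactly when the projection formula holds. In that case it is essentially surjective exactly when $\mathcal M$ is generated. This proves part 1.

Part 2 is Lemma 5.

For part 3, if $\Phi$ has a right adjoint $\mathrm{Tr}$, then $\mathrm{Tr}(w)$ represents $\Lambda\mathcal M(w)$. Conversely, suppose every $P(w)=\Lambda\mathcal M(w)$ lies in $\mathcal V$. By the projection formula, $bP(w)$ represents $\mathcal M(\Phi(-),bw)$. As $\mathcal V$ is Cauchy complete, representable presheaves are closed under finite sums and summands. So $\mathcal M(\Phi(-),x)$ is representable for every $x$. ∎

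## 7. Proof of Theorem B

If $b$ has a dual, then (5) is the composite of bijections
$$
\int^c\mathcal V(a,bc)\otimes\mathcal M(c,w)\cong\int^c\mathcal V(b^*a,c)\otimes\mathcal M(c,w)\cong\mathcal M(b^*a,w)\cong\mathcal M(a,bw).
$$
This proves the first assertion.

Now let $\mathcal V$ be Cauchy complete and not rigid. In a braided category a one-sided dual is two-sided, so some object $x$ has no dual. We construct a square-zero extension of $\mathcal V$ that planar algebras cannot detect.

Let $N(a,b)\subset\mathcal V(ax,b)$ consist of the morphisms
$$(1_b\otimes\varepsilon)(k\otimes1_x),\qquad k:a\to bc,\quad\varepsilon:cx\to\mathbf 1,\quad c\in\mathcal V.$$
It is a submodule, because $\mathcal V$ has direct sums. Put $H(a,b)=\mathcal V(ax,b)/N(a,b)$.

Taking $c=a$ and $k=1_a$ shows that **$H(a,\mathbf 1)=0$** for all $a$.

On the other hand, **$H(\mathbf 1,x)\ne0$**. Otherwise $1_x=(1_x\otimes\varepsilon)(k\otimes1_x)$ for some $k:\mathbf 1\to xc$ and $\varepsilon:cx\to\mathbf 1$. Then $z=(\varepsilon\otimes1_c)(1_c\otimes k)$ satisfies
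$$\varepsilon(z\otimes1)=\varepsilon,\qquad(1\otimes z)k=k,\qquad z^2=z.$$
The image of $z$ would be a dual of $x$.

Define a category $\mathcal V'$ with the objects of $\mathcal V$ and $\mathcal V'(a,b)=\mathcal V(a,b)\oplus H(a,b)$. Composition is
$$(k',h')(k,h)=\big(k'k,\ k'h+h'(k\otimes1_x)\big).$$
For morphisms with sources $a$ and $a'$, the tensor product is
$$(k,h)\otimes(k',h')=\big(k\otimes k',\ k\otimes h'+(h\otimes k')(1_a\otimes\beta_{a',x})\big).$$

For $h:ax\to b$, naturality of $\beta$ gives
$$
(h\otimes1_d)(1_a\otimes\beta_{d,x})=\beta_{d,b}(1_d\otimes h)(\beta_{d,a}^{-1}\otimes1_x).\tag{15}
$$
The submodules $N$ are visibly stable under composition with morphisms of $\mathcal V$ and under $1_d\otimes-$. By (15) they are also stable under tensoring on the right. So both operations are well defined.

The interchange law follows from naturality of $\beta$, and associativity of $\otimes$ from the hexagon identity. By (15), $e_{d,a}=(\beta_{d,a},0)$ is natural for all morphisms of $\mathcal V'$.

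Let $\mathcal M$ be the Cauchy completion of $\mathcal V'$, with $\Phi(k)=(k,0)$. For both $\mathcal V$ and $\mathcal M$, let $F$ send every word to $\mathbf 1$ and every diagram to $1_{\mathbf 1}$. Both are then generated objects of $\mathsf{Mod}_{\mathcal T}(\mathcal V)$.

Since $H(-,\mathbf 1)=0$, the morphism $\Phi:\mathcal V\to\mathcal M$ induces an isomorphism $\Lambda\mathcal V\cong\Lambda\mathcal M$, and every box object is $\mathbf 1$. Condition (6) reduces to $\xi\theta_a=\xi$ for $\xi\in\mathcal V(a,\mathbf 1)$, which holds because $\theta_{\mathbf 1}=1$.

The action functor of $\mathcal V$ is full, while that of $\mathcal M$ is not, because $H(\mathbf 1,x)\neq0$. So $\mathcal V$ and $\mathcal M$ are not isomorphic. ∎

**Example.** A right adjoint does not imply the projection formula. Let $\mathcal V$ be the category of all vector spaces over a field $\mathbb K$. Let $\mathcal M$ be the Cauchy completion of the symmetric monoidal category with the same objects and morphism spaces $\mathrm{Hom}(A,B)[[t]]$. Then $\mathrm{Tr}(B)=B[[t]]$. The map $B\otimes\mathbb K[[t]]\to B[[t]]$ is not onto when $B$ is infinite-dimensional.

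## 8. Pivotal structures

Let $\mathcal V$ be braided pivotal. Give it the twist used in [HPT1, HPT2], which in our notation is $\theta_a=\mathrm{rot}(\varphi_a)$. We identify $\Phi(a^*)$ with $(\Phi a)^*$ and $F(w^*)$ with $(Fw)^*$ in the canonical way.

For dualizable $x\in\mathcal M$,
$$
(e_{a,x})^*=e_{a^*,x^*}.\tag{16}
$$
Indeed, we must compare $\mathrm{ev}_{ax}(e_{a^*,x^*}\otimes1_{ax})$ with $\mathrm{ev}_{xa}(1_{a^*x^*}\otimes e_{a,x})$. Apply (4) and naturality of $e$, with respect to $\mathrm{ev}_a$ in the first case and $\mathrm{ev}_x$ in the second. Both become $(\mathrm{ev}_a\otimes\mathrm{ev}_x)(1\otimes e_{a,x^*}^{-1}\otimes1)$.

**Proposition 8.** Let $\mathcal T$ be pivotal and let $\mathcal M$ be generated. Then $\mathcal M$ is balanced if and only if it has a pivotal structure making $\Phi$ and $F$ pivotal. This structure is unique, and every morphism between such categories is pivotal.

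*Proof.* The category $\mathcal M$ is rigid, since tensor products, sums and summands of objects with two-sided duals have two-sided duals.

Let $Q=(-)^{**}:\mathcal M\to\mathcal M$, with $\gamma=\Phi(\varphi)$ and $\delta=F(\varphi)$. By (16) and naturality of $e$, this is a morphism of $\mathsf{Mod}_{\mathcal T}(\mathcal V)$. A pivotal structure of the required kind is precisely a monoidal isomorphism $\mathrm{id}\cong Q$ compatible with $\gamma$ and $\delta$.

By Theorems A and B, such an isomorphism exists if and only if $\Lambda(Q)=\mathrm{id}$, that is,
$$
\varphi_w\xi=\xi^{**}\varphi_a\quad\text{for all }\xi:a\to w.\tag{17}
$$
Using (9) with $x=a$ and $f=\varphi_a$, the right side of (6) becomes
$$
\begin{aligned}
\mathrm{ev}_w(1\otimes\xi\theta_a)e_{a,w^*}&=\mathrm{ev}_a(1\otimes\theta_a)e_{a,a^*}(1_a\otimes\xi^*)\\
&=\mathrm{ev}_{a^*}(\varphi_a\otimes\xi^*)=\mathrm{ev}_{w^*}(\xi^{**}\varphi_a\otimes1).
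\end{aligned}
$$
So (6) is equivalent to (17).

Finally, a monoidal natural transformation between functors on $\mathcal M$ is determined by its values on the objects $\Phi a$ and $Fw$. This gives uniqueness. It also shows that, for a morphism $G$, the transformations $G(\varphi_x)$ and $\varphi_{Gx}$ agree under $G(x^{**})\cong(Gx)^{**}$. ∎

## 9. Geometric tangles and the proof of Theorem C

An anchored planar tangle [HPT2, §2.2] is a disc with $r$ holes, with a marked anchor point on each boundary circle, a pattern of strands, and anchor lines. The anchor lines join the outer anchor point to the inner ones. They may cross strands but not each other. We label or mark the strands as in §2.2.

**Proposition 9.** For $\mathcal T=\mathcal T_\Gamma$, the linear span of the operad of isotopy classes of anchored planar tangles is $\mathcal O_{\mathcal T}$. The same holds for $\mathcal T^-$, modulo the local relations on marks.

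*Proof.* *Straightening the anchor lines.* The fundamental group of the space of unordered configurations of $r$ holes with anchor points is the ribbon braid group. It acts simply transitively on isotopy classes of systems of anchor lines; this classical fact is recalled in [HPT2, §4.2]. So configurations equipped with such a class form a connected, simply connected space.

By isotopy extension, forgetting the strands is a fibration over this space. Isotopy classes of anchored tangles are therefore the path components of one fibre. That is, they are isotopy classes of strand patterns in one fixed holed disc, relative to its boundary.

Choose the holes in a row on the horizontal diameter, with all anchor points at the bottom. Put the anchor lines in the lower half and the endpoints of strands in the upper half. These positions form a contractible family that is closed under composition.

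*Cutting.* The diameter meets the holed disc in $r+1$ segments. Make the strands transverse to them, with no marks on them, and read off words $u_0,\dots,u_r$. The lower half is then a morphism $D:\mathbf 1\to u_0\cdots u_r$. The upper half is a morphism $U:u_0w_1u_1\cdots w_ru_r\to w$.

During a generic isotopy, $(U,D)$ changes only finitely often. Each change occurs when a single cap, cup or mark passes through a segment, and is an instance of (1). A local relation on marks can be moved into the upper half, where it is a relation on $U$. So $[U,D]$ is well defined.

Conversely, gluing the two halves respects (1) and the relations of $\mathcal T$. It gives the inverse map. Inserting one tangle in a hole of another glues upper half to upper half and lower half to lower half, which is (2). ∎

**Proof of Theorem C, part 1.** It remains to match the two anchor dependence axioms of [HPT2, Definition 2.7].

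In the braiding axiom, a box with strands $y$ sits above a box with strands $wu^*$, between the groups $w$ and $u^*$. Its anchor line passes to the right or to the left of the lower box. Pull the upper box along its anchor line until the boxes are in a row.

In the first case, the strands $u^*$ descend between the boxes, pass under the $y$-box, and rise on its right. This is $p_{w,y,u}$. In the second case, the strands $w$ do the same on the left, giving $q_{w,y,u}$. So the braiding axiom is (3).

In the twist axiom, unwind the anchor line by turning the hole once. The strands then make one clockwise turn about the hole, as in [HPT2, Remarks 4.2(2)]. This tangle is $\rho_w$, so the twist axiom is $Z(\rho_w)=\theta_{P(w)}$. ∎

**Proof of part 2.** By Theorems A and B and Proposition 8, balanced algebras in $\widehat{\mathcal V}$ are equivalent to pivotal module tensor categories with a generating pivotal functor $F:\mathcal T\to\mathcal M$. We identify these functors.

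We use the classical presentation of $\mathcal T_\Gamma$: as a strict monoidal category it is generated by caps and cups, subject only to the zigzag identities (compare [FY] and [HPT2, §4.1]). Indeed, a generic diagram is a composite of caps and cups. A generic isotopy only exchanges their heights, or creates or cancels a zigzag.

Thus $F$ amounts to objects $m_x$ and dualities exhibiting $m_{x^*}$ as a dual of $m_x$. It is pivotal when the resulting isomorphisms $m_x\to m_x^{**}$ are the maps $\varphi_{m_x}$. There are two cases.

* If $x\ne x^*$, one duality identifies $m_{x^*}$ with $m_x^*$, and pivotality determines the other. The datum is just the object $m_x$.
* If $x=x^*$, the duality is an isomorphism $\psi:m_x\to m_x^*$, and the resulting map to the double dual is $(\psi^*)^{-1}\psi$. Pivotality says $\psi^*\varphi=\psi$, which is symmetric self-duality.

For $\mathcal T^-$, marks on vertical strands are further generators. The only further isotopy move slides a mark through a cap or cup, and says that transposing a mark reverses its flag. The local relations express all marks as $\pm\psi^{\pm1}$ for a single mark $\psi:x\to x^*$. The sliding relations then reduce to $\psi^*=-\psi$. So a pivotal functor out of $\mathcal T^-$ is an object $m$ with an isomorphism $\psi:m\to m^*$ satisfying $\psi^*\varphi_m=-\psi$. This gives all five rows.

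For a morphism, $\delta$ amounts to isomorphisms $m'_x\cong G(m_x)$ compatible with the self-dualities, where present. With one generator, [HPT2] asks that this isomorphism be an identity. Changing the value of $G$ at $m$ along $\delta$ arranges this, so the two conventions give the same isomorphism classes of morphisms.

The statement about adjoints is Theorem A(3). ∎

**Proof of part 3.** Duals are unique up to unique compatible isomorphism. So a monoidal functor out of $\mathcal T_{\rm rig}$ is the same as an object having all iterated duals on both sides. If $\mathcal V$ is rigid, a generated $\mathcal M$ is then rigid. Apply Theorems A and B. ∎

## 10. The unitary theorem

Let $\mathbb K=\mathbb C$. Let $\mathcal V$ be a braided unitary tensor category with a unitary dual functor [Pe] and its canonical pivotal structure. Give $\mathcal T=\mathcal T_\Gamma$ the dagger that reflects diagrams in a horizontal line.

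We identify double duals with the original objects using $\varphi$. In both $\mathcal V$ and $\mathcal T$ we then have
$$\mathrm{ev}_x^\dagger=\mathrm{coev}_{x^*},\qquad \mathrm{coev}_x^\dagger=\mathrm{ev}_{x^*}.$$
Write $\bar f=(f^\dagger)^*$. The mirror image of a tangle $S=[U,D]$ is $\bar S=[\bar U,\bar D]$.

### Definitions

A *unitary anchored planar algebra* in $\widehat{\mathcal V}$ is a balanced algebra $P$ with all $P(w)(a)$ finite-dimensional, together with the following data.

* Antilinear maps $j:P(w)(a)\to P(w^*)(a^*)$ satisfying
$$j^2=1,\qquad j(\xi k)=j(\xi)\bar k,\qquad j\big(Z(S)(\xi_1,\dots,\xi_r)\big)=Z(\bar S)(j\xi_r,\dots,j\xi_1).$$
* A linear functional $\tau$ on $P(\mathbf 1)(\mathbf 1)$ with $\tau(Z(\eta))=1$ and
$$
\tau\big(Z\langle\mathrm{ev}_w\rangle(j\xi,\xi)\,\mathrm{ev}_a^\dagger\big)>0\qquad\text{for }0\ne\xi\in P(w)(a).\tag{18}
$$

Morphisms preserve $j$ and $\tau$.

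A *generated unitary pivotal module tensor category* is a generated balanced $\mathcal M$ that is a C\*-category with finite-dimensional morphism spaces. It is pivotal by Proposition 8. We require $\otimes$, $\Phi$ and $F$ to preserve daggers, and all structure isomorphisms, including $e$, to be unitary. The unit need not be simple, and we fix a faithful state $\tau$ on $\mathrm{End}(\mathbf 1)$. Morphisms preserve daggers and states, have unitary structure isomorphisms, and are taken up to unitary isomorphism.

### Two observations

Let $\mathcal M$ be generated and balanced. Let $\mathcal M^\natural$ be the opposite category, with conjugate scalars and the same tensor product. Equip it with the functors $k\mapsto\Phi(k^\dagger)$ and $g\mapsto F(g^\dagger)$, and the half-braiding $e^{-1}$. Since $\beta$ is unitary, this is an object of $\mathsf{Mod}_{\mathcal T}(\mathcal V)$.

Written in $\mathcal M$, its tangle operations on morphisms $\chi_i:w_i\to a_i$ are
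$$Z^\natural[U,D](\chi_1,\dots,\chi_r)=(1\otimes D^\dagger)\,\sigma^{-1}(1\otimes\chi_1\otimes\dots\otimes\chi_r\otimes1)\,U^\dagger.$$

The first observation is
$$
Z^\natural(S)(\chi_1,\dots,\chi_r)^*=Z(\bar S)(\chi_r^*,\dots,\chi_1^*).\tag{19}
$$
To see this, put $a=a_1\cdots a_r$ and $u=u_0\cdots u_r$. The left side is
$$\bar U(1\otimes\chi_r^*\otimes\dots\otimes\chi_1^*\otimes1)(\sigma^*)^{-1}(\bar D\otimes1_{a^*}).$$
By naturality, $\bar D\otimes1=e_{a^*,u^*}(1\otimes\bar D)$. By (16), $\sigma^*$ is a shuffle. By Lemma 3, $(\sigma^*)^{-1}e_{a^*,u^*}$ is therefore the shuffle in (7) for $\bar S$. This proves (19).

For the second observation, let $\dagger$ be a contravariant, tensor-preserving operation on morphisms that fixes objects and extends the daggers of $\mathcal V$ and $\mathcal T$. For any $f$ between objects of the form $\Phi a$ or $Fw$,
$$
(f^*)^\dagger=(f^\dagger)^*.\tag{20}
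$$
Indeed, applying $\dagger$ to the formula for $f^*$ gives the transpose of $f^\dagger$ on the other side. The two transposes agree in a pivotal category.

### Proof of Theorem D

*From categories to algebras.* For unitary $\mathcal M$, put $j\xi=(\xi^\dagger)^*$. Then $j(\xi k)=j(\xi)\bar k$, and $j^2=1$ by (20). Taking the dagger of (7) and applying (19) gives compatibility with tangles.

For $\xi:a\to w$, let $\tilde\xi=(1_{a^*}\otimes\xi)\mathrm{ev}_a^\dagger:\mathbf 1\to a^*w$ be its mate. Then
$$
Z\langle\mathrm{ev}_w\rangle(j\xi,\xi)\,\mathrm{ev}_a^\dagger=\mathrm{ev}_a(1\otimes\xi^\dagger\xi)\mathrm{ev}_a^\dagger=\tilde\xi^\dagger\tilde\xi.\tag{21}
$$
Since $\tau$ is faithful, (18) follows.

*From algebras to categories.* Let $P$ be unitary and put $\mathcal M=\Delta P$. By (19), the formula $h(\xi)=(j\xi)^*$ defines a morphism $P\to\Lambda(\mathcal M^\natural)$.

Apply Proposition 7 and write $f^\dagger=G_h(f)$. This fixes the objects of $\mathcal M_0$. It strictly preserves tensor products, because $e_{a,Fu}=1$ in $\mathcal M_0$. It extends the daggers of $\mathcal V$ and $\mathcal T$, and $\xi^\dagger=(j\xi)^*$.

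By (20),
$$\xi^{\dagger\dagger}=((j\xi)^\dagger)^*=(j^2\xi)^{**}=\xi.$$
By (14), $\dagger$ is therefore an involution on all of $\mathcal M_0$. The half-braidings $J(\beta,1)$ are unitary.

For positivity, let $X=(b,u)$ and use its dual $X^*=(b^*,u^*)$, with $\mathrm{ev}_X=J(\mathrm{ev}_b,\mathrm{ev}_u)$. Define
$$\tau_X(f)=\tau\big(\mathrm{ev}_X(1\otimes f)\mathrm{ev}_X^\dagger\big),\qquad f\in\mathrm{End}(X).$$
If $f:X\to Y$ is nonzero, so is its mate $(1\otimes f)\mathrm{ev}_X^\dagger:\mathbf 1\to X^*Y$. The target has the form $a^*w$, so this mate is $\tilde\xi$ for some $\xi\ne0$. By (18) and (21), $\tau_X(f^\dagger f)>0$.

Summing the functionals $\tau_X$ over diagonal entries gives a faithful positive functional on the endomorphism algebra of any finite formal direct sum. These algebras are finite-dimensional, since $\mathcal M_0((a,u),(b,w))\cong P(wu^*)(b^*a)$. So they are C\*-algebras.

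Every idempotent in a C\*-algebra is similar to a projection. Hence $\Delta P$ is equivalent to the completion of $\mathcal M_0$ under orthogonal sums and projections. This completion is a unitary module tensor category with faithful state $\tau$, and its planar algebra is $(P,j,\tau)$.

*Morphisms.* Let $\mathcal M'$ be unitary and let $h:P\to\Lambda\mathcal M'$ be a morphism of algebras. The structure map $\nu$ of $G_h$ is unitary. By (14) and $\xi^\dagger=(j\xi)^*$, the functor $G_h$ preserves daggers exactly when $h$ preserves $j$. It preserves states exactly when $h$ does.

If $G'$ in the uniqueness part of Proposition 7 is a unitary morphism, then $\kappa$ is unitary. Dagger functors and unitary transformations extend to the completion by orthogonal sums and projections. So Proposition 7 also holds for unitary morphisms.

Finally, for unitary $\mathcal M$ the counit is a dagger functor, and it is an equivalence by Theorems A and B. By polar decomposition it is a unitary equivalence. This proves Theorem D. ∎
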